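# Threshold Policies for the Slow-Server Problem: Three Arbitrary Servers, and Any Number of Servers with Two Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a queue with Poisson arrivals and exponential servers of different speeds, in which a job cannot be moved once its service has begun. The goal is to minimize the number of jobs in the system. Lin and Kumar proved in 1984 that a threshold policy is optimal for two servers, and the extension to more servers is a long-standing conjecture. We prove the conjecture for three servers with arbitrary speeds, and more generally whenever at most two servers are slower than the fastest. We also prove it for any number of servers of two speeds. Both results hold for every discount rate and for the long-run average cost. The proof writes the control problem as a recursion of optimal stopping problems and propagates the signs of differences of the Bellman residual. The conjecture remains open when three or more servers are slower than the fastest and their speeds are not all equal.

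## 1 Introduction

Computing clusters, communication networks and service centers often feed one queue into servers of unequal speed. When only slow servers are free, the dispatcher can start a job at once and commit it to a long service, or hold it in the hope that a faster server becomes free. This is the *slow-server problem*.

The natural rule is to use the fastest idle server only when the queue is long enough. The *threshold conjecture*, as stated by Weber [14], says that such a rule is optimal: if it is optimal to start a job when $q$ jobs wait, then it is also optimal when $q+1$ jobs wait and the same servers are busy.

Earlier work falls into three groups.

### 1.1 Related Works

**Two servers.** Lin and Kumar [6] proved the conjecture for two servers by policy iteration. Walrand [12] gave a coupling proof, and Koole [4] gave a proof by value iteration.

**Three or more servers.** Threshold policies are optimal when there are no arrivals [1] and when the arrival rate is small enough [9]. Weber [14] showed that the decision can depend on the states of the slower servers. General proofs were proposed in [7, 10], but de Véricourt and Zhou [2] showed that they are incomplete. Koole [5] posed the case of multiple slow servers again as an open problem. The strongest exact result we know for general arrival rates is due to Wang, Ameen, Chen, Hong, Nichols and Zurek [13], who settled the case of one fast server and two identical slow servers.

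**Recursive optimal stopping.** Pan, Sun and Shroff [8] study the sampling of a Wiener process over a channel that stays busy for a random time after each use. They split the problem into a recursion of optimal stopping problems. They obtain a threshold by showing that a derivative of the Bellman residual keeps its sign from one problem to the next, because differentiation commutes with the delay kernel. We take the recursive viewpoint from their paper, with a slow server in the role of the channel, and differences of the residual appear in our proof too. We also use first-passage arguments that exploit unit jumps of the population, in the tradition of Stidham and Weber [11] and George and Harrison [3].

### 1.2 Our Contributions

- We prove the conjecture for any number of fast servers together with any number of identical slow servers (Theorem 1).
- We prove it for any number of fast servers together with two slower servers of arbitrary speeds (Theorem 2). This covers every three-server system.
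- We extend both results to the average cost (Theorem 3).

The main step is to show that the value function is convex in the number of busy slow servers when the total population is fixed. We write this second difference as an expected square plus a boundary correction, and prove that the correction is positive. The method of continuity, applied to the discount rate, closes the argument. No numerical computation is used.

## 2 Model and Formulation

### 2.1 System Model

Jobs arrive as a Poisson process of rate $\lambda>0$ and wait in one queue of unlimited size. There are $c\ge1$ *fast* servers of rate $\nu$, and $m\ge1$ *slow* servers, numbered $1,\dots,m$, with rates
$$\nu>\mu_1\ge\dots\ge\mu_m>0 .$$
Service times are independent and exponential. A job stays on its server until it is completed. Put
$$K=c+m,\qquad M=c\nu+\textstyle\sum_k\mu_k,\qquad \Lambda=\lambda+M .$$

Let $n$ be the number of jobs in the system, $q$ the number waiting, and $S$ the set of busy slow servers. We write $S+k$ and $S-k$ for adding and removing a server, and $[y]=\{1,\dots,y\}$. The *first idle server* is the smallest $k\notin S$.

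### 2.2 Policies and Problem Formulation

At time $0$ and after each arrival or completion, a policy may start waiting jobs on idle servers. It may use the whole history and may randomize. We consider the discounted cost with rate $r>0$ and the average cost,
$$J_r^\pi=\mathbb E\int_0^\infty e^{-rt}n(t)\,dt,\qquad \bar J^\pi=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T n(t)\,dt .$$

A *threshold policy* is given by finite integers $q_S\ge1$, one for each $S\ne[m]$. It first fills the idle fast servers. Then, as long as $S\neq[m]$ and $q\ge q_S$, it starts a job on the first idle server. "Optimal" means optimal among all policies, from every initial state.

## 3 Main Results

### 3.1 Discounted Cost

The first two theorems hold for all $\lambda>0$ and $r>0$.

**Theorem 1.** *Suppose that $\mu_1=\dots=\mu_m$. Then a threshold policy minimizes $J_r^\pi$. More precisely, there are integers $n_0\le n_1\le\dots\le n_{m-1}$ such that, when $y$ slow servers are busy, it is optimal to start another one exactly when $n\ge n_y$.*

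**Theorem 2.** *Suppose that $m\le2$. Then a threshold policy minimizes $J_r^\pi$.*

### 3.2 Average Cost

**Theorem 3.** *Suppose that $\lambda<M$. Under the hypothesis of Theorem 1 or Theorem 2, a threshold policy of the form given there minimizes $\bar J^\pi$.*

If all servers have the same rate, it is optimal never to idle. Every other three-server system has $m\le2$, so we obtain the following.

**Corollary 1.** *The threshold conjecture holds for three servers with arbitrary rates.*

## 4 Proof of Main Results

Section 4.1 reduces the state to the pair $(n,S)$ and gives facts that hold for arbitrary rates. Section 4.2 sets up the recursion of stopping problems. Section 4.3 proves convexity in the number of busy slow servers, and Section 4.4 deduces the theorems.

### 4.1 Reducing to a Pooled System

Call the $x=n-|S|$ jobs that are not at slow servers the *pool*. In the *pooled system*, the pool is served at rate $\nu\min(x,c)$, and any job of the pool may be moved to an idle slow server. Let $V(n,S)$ be its optimal discounted cost. Its discounted generator is
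$$\begin{aligned}\mathcal Lu(n,S)={}&\lambda[u(n+1,S)-u(n,S)]+\nu\min(x,c)[u(n-1,S)-u(n,S)]\\&+\sum_{j\in S}\mu_j[u(n-1,S-j)-u(n,S)]-ru(n,S).\end{aligned}$$
Define the *residual* and the *loss from starting server $k\notin S$* by
$$R=n+\mathcal LV,\qquad d_k(n,S)=V(n,S+k)-V(n,S)\quad(x\ge1).$$
After uniformization, the Bellman equation reads
$$R\ge0,\qquad d_k\ge0,\qquad R(n,S)>0\ \Rightarrow\ x\geq 1\text{ and } d_k(n,S)=0\text{ for some }k\notin S. \tag{1}$$
In particular, $V(n,S)$ is nondecreasing in $S$.

Let $\Delta_0$ add a job to the pool, and let $\Delta_k$ add a job on slow server $k$:
$$\Delta_0u(n,S)=u(n+1,S)-u(n,S),\qquad \Delta_ku(n,S)=u(n+1,S+k)-u(n,S).$$
Put $a=\Delta_0V$ and $b_k=\Delta_kV$, so that $b_k(n,S)=a(n,S)+d_k(n+1,S)$.

These differences commute with $\mathcal L$ up to a killing rate. With $\gamma_0=\nu\mathbf 1\{x<c\}$ and $\gamma_k=\mu_k$, direct expansion gives
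$$\Delta_iR=(\mathcal L-\gamma_i)\Delta_iV+1, \tag{2}$$
$$\Delta_i\Delta_jR=(\mathcal L-\gamma_i-\gamma_j)\Delta_i\Delta_jV+\nu\,\mathbf 1\{i=j=0,\ x=c-1\}\,a(n+1,S), \tag{3}$$
$$R(n,S+k)-R(n,S)=\mathcal Ld_k(n,S)-\mu_kb_k(n-1,S)\qquad(x\ge c+1). \tag{4}$$

**Lemma 1 (minimum principle).** *Let $u$ be bounded on a set $G$ of states. Suppose that each $z=(n,S)\in G$ with $u(z)<0$ satisfies one of the following.*

*(i) $G$ contains every state to which $z$ can jump, and $(\mathcal L-\gamma)u(z)\le0$ for some $\gamma\ge0$.*

*(ii) $u(z)\ge u(n,S')$ for some $(n,S')\in G$ with $S'\supsetneq S$.*

*Then $u\ge0$ on $G$.*

*Proof.* Suppose that $\inf u=-\delta<0$. A state of type (i) has $u\ge-\delta\Lambda/(\Lambda+r)$. A state of type (ii) leads in at most $m$ steps to a state of type (i) with no larger value. This contradicts the definition of $\delta$. ∎

**Lemma 2.**

*(a) $-M/r^2\le V-n/r\le\lambda/r^2$, and $V(n,S)$ is continuous in $r$.*

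*(b) $0<a\le1/r$ and $b_k\ge1/(\mu_k+r)$.*

*(c) If $j,k\notin S$ and $\mu_j\ge\mu_k$, then $d_j\le d_k$. Hence in (1) we may take $k$ to be the first idle server.*

*(d) $d_k>0$ when $1\le x\le c$.*

*(e) The following policy is optimal in the original system: fill the fast servers, and then start the first idle server $k$ as long as $d_k=0$.*

*(f) Let $D_r$ be the maximum of all $d_k(n,S)$ with $n\le K$. Then every $d_k(n,S)$ vanishes when $n\ge K+D_r\Lambda(\mu_m+r)/\mu_m$.*

*Proof.* See Appendix A. ∎

Put
$$f(n)=V(n,\emptyset),\qquad y^*(n)=\max\{y\le\min(n,m):V(n,[y])=f(n)\}.$$
Since $V$ is nondecreasing in $S$, we have $V(n,S)=f(n)$ for every $S\subseteq[y^*(n)]$.

**Lemma 3.** *The function $y^*$ is nondecreasing.*

*Proof.* Let $k\le y^*(n)$. Apply Lemma 1 to $u=-d_k$ on
$$G=\{(n',S):n'\ge n,\ S\subseteq[k-1]\}.$$
We have $u=0$ at level $n$, and $x\ge c+1$ on $G$ by Lemma 2(d).

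Suppose that $d_k(n',S)>0$, so that $n'>n$. If $R(n',S)=0$, then (4) gives $\mathcal Ld_k>0$, which is case (i). Otherwise $d_j(n',S)=0$ for the first idle server $j$, and $j<k$. Then $d_k(n',S)\le d_k(n',S+j)$, which is case (ii).

Thus $d_k(n',[k-1])=0$ for all $n'\ge n$ and $k\le y^*(n)$. ∎

### 4.2 Reformulating as a Recursion of Stopping Problems

In this subsection and the next, assume that $m\ge2$ and
$$\mu_1=\dots=\mu_{m-1}=\mu . \tag{5}$$
The last server may be slower. Condition (5) holds in Theorem 1, and it is automatic when $m=2$.

Put $U(n,y)=V(n,[y])$. For $y<m$, the row $U(\cdot,y)$ is the value of an optimal stopping problem. Stopping yields row $y+1$, and a slow completion leads to row $y-1$.

On functions of $(n,y)$, let $\mathcal L$ be the generator above with $x=n-y$ and slow completions at total rate $\mu y$. Let $\Delta_su(n,y)=u(n+1,y+1)-u(n,y)$, and set
$$\bar R=n+\mathcal LU,\qquad a=\Delta_0U,\qquad b=\Delta_sU,\qquad d(n,y)=U(n,y+1)-U(n,y).$$
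Lemma 1 and the identities (2)–(4) hold in this notation, with $\gamma_s=\mu$.

For $y<m$, symmetry gives $\bar R(n,y)=R(n,[y])$. For the last row,
$$\bar R(n,m)\le0 . \tag{6}$$
Indeed, $R(n,[m])=0$. By Lemma 2(b) and (c), each of its slow-completion terms is at least $-\mu\,b(n-1,m-1)$.

The central inequality is the following.

**Proposition 1.** *Under (5), for every $r>0$,*
$$d(n,y)\le d(n,y+1)\qquad\text{whenever } y\le m-2\text{ and } n-y\ge c+1. \tag{C}$$

### 4.3 Convexity in the Number of Busy Slow Servers

The next three lemmas show that (C) implies a strict form of itself. The first describes the residual.

**Lemma 4.** *Assume (C).*

*(a) $d(n,y)=0$ if and only if $y<y^*(n)$. Hence $\bar R(n,y)\le0$ for $y\ge y^*(n)$, with equality if $y<m$.*

*(b) If $y<y^*(n)$, then $\bar R(n,y+1)\le\bar R(n,y)$ and*
$$c\nu\,d(n-1,y)+\mu y\,d(n-1,y-1)\le\mu\,b(n-1,y). \tag{7}$$

*(c) If $y\le\min(n,m-2)$ and $\bar R(n+2,y)=0$, then $\bar R$ vanishes at $(n,y)$, $(n+1,y)$, $(n+1,y+1)$ and $(n+2,y+1)$. Moreover, $\bar R(n+2,y+2)\le0$.*

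Write $f'(n)=f(n)-f(n-1)$ and $f''(n)=f'(n+1)-f'(n)$. For $i,j\in\{0,s\}$, write $Q_{ij}=\Delta_i\Delta_jU$.

**Lemma 5.** *Assume (C). Then $f''(n)\ge0$ for $n\ge c$, and $Q_{0s}(n,y)\ge0$ for $y\le m-2$.*

**Lemma 6.** *Assume (C). If $y\le m-2$, $n-y\ge c+1$ and $\bar R(n,y)=0$, then $d(n,y)<d(n,y+1)$.*

Lemmas 4 and 5 are proved in Appendix B, and Lemma 6 in Appendix C.

*Proof of Proposition 1.* Let $I$ be the set of $r>0$ for which (C) holds. By Lemma 2(a), $I$ is closed in $(0,\infty)$.

The set $I$ contains all large $r$. Suppose that $\bar R(n,y)=0$ at a state covered by (C). Lemma 2(a) gives $0\le d\le\Lambda/r^2$. Then (4) and Lemma 2(b) give
$$\frac{\mu}{\mu+r}\le\mathcal Ld(n,y)\le\frac{\Lambda^2}{r^2},$$
which is false for large $r$. So for large $r$ all these states have $\bar R>0$. Hence $d(n,y)=0$ there, and (C) holds.

The set $I$ is open. Let $r_0\in I$. By Lemma 2(f), there is an $N$ such that $d=0$ at all levels $n\ge N$, for all $r$ near $r_0$. Only finitely many states covered by (C) lie below level $N$. By Lemma 6, at $r_0$ each of them satisfies $\bar R(n,y)>0$ or $d(n,y)<d(n,y+1)$. Both conditions persist near $r_0$, and each implies (C) at that state.

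Since $(0,\infty)$ is connected, $I=(0,\infty)$. ∎

### 4.4 Optimality of Threshold Policies

*Proof of Theorem 1.* By symmetry, $V(n,S)$ depends only on $n$ and $|S|$. When $y$ slow servers are busy, the policy of Lemma 2(e) starts another one exactly when $y<y^*(n)$. This is the definition of $y^*$ if $m=1$, and follows from Proposition 1 and Lemma 4(a) if $m\ge2$.

Put $n_y=\min\{n:y^*(n)>y\}$, which is finite by Lemma 2(f). By Lemma 3, $y<y^*(n)$ is equivalent to $n\ge n_y$. The $n_y$ are nondecreasing, and the queue thresholds are $q_S=n_{|S|}-c-|S|\ge1$. ∎

Theorem 2 needs one more inequality.

**Lemma 7.** *If $m=2$, then $\Delta_1\Delta_2V(n,\emptyset)\ge0$ for all $n\ge0$.*

*Proof.* See Appendix D. ∎

*Proof of Theorem 2.* The case $m=1$ is part of Theorem 1, so let $m=2$. As in the preceding proof, Proposition 1 gives thresholds $n_0\le n_1$ for $S=\emptyset$ and $S=\{1\}$.

It remains to treat $S=\{2\}$. Put $h(n)=d_1(n,\{2\})$. Suppose that $n\ge c+2$ and $h(n)>0$. Then $R(n,\{2\})=R(n,[2])=0$, and (4) becomes
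$$\lambda[h(n+1)-h(n)]+c\nu[h(n-1)-h(n)]-(r+\mu_2)h(n)=\mu_1b_1(n-1,\{2\})-\mu_2d_1(n-1,\emptyset).$$
The right side is positive, because $\mu_1\ge\mu_2$ and, by Lemma 7 and $a>0$,
$$b_1(n-1,\{2\})\ge b_1(n-2,\emptyset)>d_1(n-1,\emptyset).$$
Thus $h$ has no positive local maximum at a level $n\ge c+2$.

By Lemma 2(d) and (f), the zeros of $h$ lie in $n\ge c+2$ and include all large $n$. Hence they form a half-line. ∎

*Proof of Theorem 3.* Since $\lambda<M$, a policy that never idles a server while jobs wait has finite expected undiscounted cost until the system empties. This cost bounds $V(n,S)-V(0,\emptyset)$ for every $r$. Also $V\ge V(0,\emptyset)$ by Lemma 2(b). So $D_r$ is bounded, and by Lemma 2(f) the optimal thresholds are bounded for $r\le1$. Hence one threshold policy $\pi^*$ is optimal along a sequence $r_i\downarrow0$.

Under $\pi^*$ all servers work when $n$ is large, and the empty state can be reached from every state. The drift criterion with the function $n^2$ shows that the time averages of $\mathbb E\,n(t)$ converge to a finite limit. Therefore $r_iJ_{r_i}^{\pi^*}\to\bar J^{\pi^*}$.

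For any policy $\pi$, the Abelian inequality for nonnegative costs now gives
$$\bar J^\pi\ge\limsup_i r_iJ_{r_i}^\pi\ge\lim_i r_iJ_{r_i}^{\pi^*}=\bar J^{\pi^*}.\qquad∎$$

### 4.5 Discussion

**Special case 1: one slow server [6].** Here the threshold property is Lemma 3. By (4), waiting has a positive running cost as long as the fast servers have work. The population cannot pass a level without visiting it, so one stopping level forces stopping at all higher levels.

**Special case 2: one fast and two identical slow servers [13].** This is the case $c=1$, $m=2$, $\mu_1=\mu_2$ of either theorem. With more slow servers, one arrival may trigger many starts at once. Lemma 5 handles jumps of $y^*$ of any size. With more fast servers, the killing rate $\gamma_0$ acts on a whole region, and the square in Appendix C absorbs its effect.

**Future direction: more speeds.** Under (5), our proof gives thresholds in all states in which the last server is idle. It does not treat the other states when $m\ge3$ and $\mu_m<\mu$, nor general rates. Those cases appear to require mixed second differences for servers of different speeds, and these do not form a square.

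## 5 Conclusion

We proved that threshold policies are optimal for the slow-server problem with three arbitrary servers, and with any number of servers of two speeds, under both discounted and average cost. The proof works with differences of the Bellman residual along a recursion of stopping problems. The conjecture for arbitrary speeds with four or more servers remains open.

## References

[1] A. K. Agrawala, E. G. Coffman, M. R. Garey and S. K. Tripathi. A stochastic optimization algorithm minimizing expected flow times on uniform processors. *IEEE Trans. Computers* 33 (1984).

[2] F. de Véricourt and Y.-P. Zhou. On the incomplete results for the heterogeneous server problem. *Queueing Systems* 52 (2006).

[3] J. M. George and J. M. Harrison. Dynamic control of a queue with adjustable service rate. *Operations Research* 49 (2001).

[4] G. Koole. A simple proof of the optimality of a threshold policy in a two-server queueing system. *Systems & Control Letters* 26 (1995).

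[5] G. Koole. The slow-server problem with multiple slow servers. *Queueing Systems* 100 (2022).

[6] W. Lin and P. R. Kumar. Optimal control of a queueing system with two heterogeneous servers. *IEEE Trans. Automatic Control* 29 (1984).

[7] H. P. Luh and I. Viniotis. Threshold control policies for heterogeneous server systems. *Math. Methods of Operations Research* 55 (2002).

[8] J. Pan, Y. Sun and N. B. Shroff. Sampling for remote estimation of the Wiener process over an unreliable channel. *Proc. ACM Meas. Anal. Comput. Syst.* 7(3), Article 60 (2023).

[9] Z. Rosberg and A. M. Makowski. Optimal routing to parallel heterogeneous servers: small arrival rates. *IEEE Trans. Automatic Control* 35 (1990).

[10] V. V. Rykov. Monotone control of queueing systems with heterogeneous servers. *Queueing Systems* 37 (2001).

[11] S. Stidham and R. R. Weber. Monotonic and insensitive optimal policies for control of queues with undiscounted costs. *Operations Research* 37 (1989).

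[12] J. Walrand. A note on "Optimal control of a queuing system with two heterogeneous servers". *Systems & Control Letters* 4 (1984).

[13] W. Wang, T. Ameen, Y. Chen, Y. Hong, J. Nichols and M. Zurek. Optimality of a threshold policy for a queueing system with one fast server and two identical slow servers. arXiv:2607.22580 (2026).

[14] R. R. Weber. On a conjecture about assigning jobs to processors of differing speeds. *IEEE Trans. Automatic Control* 38 (1993).

## A Proof of Lemma 2

**(a)** Under every policy, $n-Mt\le\mathbb E\,n(t)\le n+\lambda t$. This gives the bounds. It also shows that the cost of a policy is continuous in $r$, uniformly over policies. In particular, all the differences of $V$ used in this paper are bounded.

**(b)** Run two copies of the pooled system with common clocks. A copy with one extra job in the pool can imitate the moves of the other, and it never holds more than one extra job. So $a\le1/r$. A copy in which server $k$ is idle can imitate a copy with one extra job on server $k$, and it holds one job fewer until that job completes. So $b_k\ge1/(\mu_k+r)$.

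Now put $u=a-1/(\nu+r)$. If $R(n+1,S)>0$, then $a(n,S)=b_k(n,S)$ for some $k$, so $u>0$. Otherwise (2) gives $(\mathcal L-\gamma_0)u\le0$. Lemma 1 gives $u\ge0$.

**(c)** Apply Lemma 1 to $u=b_k-b_j$ on the states with $j,k\notin S$. If $R(n+1,S+k)=0$, then (2) gives
$$(\mathcal L-\mu_k)u\le-(\mu_j-\mu_k)b_j\le0 .$$
Otherwise $d_i(n+1,S+k)=0$ for some $i$. If $i=j$, then $u(n,S)\ge0$, because $V$ is nondecreasing in $S$. If $i\ne j$, then $u(n,S)\ge u(n,S+i)$.

**(d)** Suppose that $d_k(n,S)=0$ with $1\le x\le c$, and choose such a zero with $x$ minimal. Then $R(n,S+k)=0$ by (1). The nonnegative function $b_k-a$ vanishes at $(n-1,S)$. Evaluating (2) there gives the contradiction
$$0\ge R(n,S+k)-R(n,S)=\mathcal L(b_k-a)+\nu a-\mu_kb_k\ge(\nu-\mu_k)a>0 .$$

**(e)** Evaluate $V(n,S)$ along a path of the original system. Starting a job never decreases $V$. Running fewer than $\min(x,c)$ fast servers only increases the drift of $V$, since $a>0$. So $R\ge0$, Dynkin's formula and (a) give $V\le J_r^\pi$ for every $\pi$.

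The stated policy is feasible by (d) and leaves $V$ unchanged at each start. By (c), it rests only in states with $R=0$. Hence it attains $V$.

**(f)** Put $\epsilon=\mu_m/(\Lambda(\mu_m+r))$ and $\ell(n)=(D_r-\epsilon(n-K)^+)^+$. Apply Lemma 1 to $u=\ell-d_k$. If $u(n,S)<0$, then $n>K$, so $x\ge c+2$, and $d_k>0$.

If $R(n,S)=0$, then (4) gives $\mathcal Ld_k\ge\mu_kb_k\ge\Lambda\epsilon\ge\mathcal L\ell$, which is case (i). Otherwise $d_j=0$ for some $j\ne k$. Then $d_k(n,S)\le d_k(n,S+j)$, which is case (ii). Thus $d_k\le\ell$. ∎

## B Proofs of Lemmas 4 and 5

### B.1 Proof of Lemma 4

**(a)** The function $d(n,\cdot)$ is positive where $n-y\le c$, and elsewhere it obeys (C). So its zeros form an initial segment. The statement about $\bar R$ follows from (1) and (6).

**(b)** Let $y<y^*(n)$. Then $n-y\ge c+1$, and $d(n,y)=d(n+1,y)=0$ by Lemma 3. So (4) gives
$$\bar R(n,y+1)-\bar R(n,y)=c\nu\,d(n-1,y)+\mu y\,d(n-1,y-1)-\mu\,b(n-1,y). \tag{8}$$
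On this range of $y$, the function $b(n-1,y)=f(n)-U(n-1,y)$ is nonincreasing, and $d(n-1,y)$ is nondecreasing by (C). Hence (8) is nondecreasing in $y$. It is nonpositive at $y=y^*(n)-1$ by (a), so it is nonpositive on the whole range.

**(c)** If $y<y^*(n+1)$, then (8) at level $n+2$ gives $\bar R(n+2,y)\ge\mu\,b(n+1,y)>0$, contrary to the hypothesis. Hence $y\ge y^*(n+1)\ge y^*(n)$, and (a) gives the claims at levels $n$ and $n+1$.

At level $n+2$, parts (a) and (b) show that $\bar R\le0$ in all rows above $y$. Finally, $\bar R\ge0$ in row $y+1<m$. ∎

### B.2 Proof of Lemma 5

**Step 1: an upward passage bound.** We claim that
$$b(n-1,y)\le f'(n+1)\qquad\text{if }\ y^*(n-1)\le y\le y^*(n)\ \text{ and }\ y<y^*(n+1). \tag{9}$$
Put $k=y+1$. Apply Lemma 1 to $u=f'(n+1)-b_k$ on $\{(n',S):n'\le n,\ S\subseteq[y]\}$. We have $u=0$ at level $n$, so $f'(n+1)\ge1/(\mu_k+r)$ by Lemma 2(b).

Let $n'<n$. If $R(n',S)=0$, then (2) gives
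$$(\mathcal L-\mu_k)u\le1-(\mu_k+r)f'(n+1)\le0 .$$
Otherwise, symmetry and Lemma 4(a) give $|S|<y^*(n')\le y$. Then $d_j(n',S)=0$ for some $j\in[y]\setminus S$, and so $b_k(n',S)\le b_k(n',S+j)$. Thus $u\ge0$, which proves (9).

**Step 2: convexity of $f$.** Let $n\ge c$. If $y^*(n-1)<y^*(n+1)$, take $y=y^*(n-1)$ in (9). This gives
$$f'(n)\le b(n-1,y)\le f'(n+1).$$

Otherwise $y^*$ takes one value $y$ at $n-1$, $n$ and $n+1$. Put $\sigma=c\nu+\sum_{j\le y}\mu_j$. The equation $R(n,[y])=0$ reads
$$n+\lambda f'(n+1)-\sigma f'(n)-rf(n)=0,$$
and the same equation holds with $n+1$ in place of $n$. Subtracting and using $f'\le1/r$ gives $\sigma f''(n)\ge\lambda f''(n+1)$.

So $f''(n)<0$ implies $f''(n+1)<0$. By induction, $f'$ would then stay below $1/r$ by a fixed amount. This contradicts Lemma 2(a).

**Step 3: the mixed difference.** For $y\le m-2$, put
$$p(y)=Q_{0s}(n-1,y)=b(n,y)-b(n-1,y).$$

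*Case 1: $y<y^*(n-1)$.* Then $p(y)=f''(n)\ge0$.

*Case 2: $y^*(n-1)\le y\le y^*(n+1)-2$.* If $y\le y^*(n)$, then $b(n,y)=f'(n+1)$, and (9) gives $p(y)\ge0$.

For larger $y$ we use induction. Let $y^*(n)\le y\le y^*(n+1)-3$ and $\sigma=c\nu+\mu y$. Then $n-y\ge c+2$, $\bar R(n,y)=\bar R(n,y+1)=0$ and $d(n+1,y)=0$. So (4) and (C) give
$$\sigma\,[d(n-1,y)-d(n,y)]\ge\mu\,b(n-1,y).$$
Next, (7) at $(n+1,y+2)$ and (C) give
$$\sigma\,d(n,y+1)\le\mu\,b(n,y+2)\le\mu\,b(n,y).$$
Therefore
$$p(y+1)=p(y)+d(n-1,y)-d(n,y)-d(n,y+1)\ge\Big(1-\frac\mu\sigma\Big)p(y)\ge0 .$$

*Case 3: $y\ge y^*(n-1)$ and $y+1\ge y^*(n+1)$.* Here $\bar R(n-1,y)=\bar R(n+1,y+1)=0$. Hence $\Delta_0\Delta_s\bar R(n-1,y)\le0$, and (3) gives $(\mathcal L-\gamma_0-\mu)Q_{0s}\le0$ at this state.

Lemma 1, applied on the rows $y\le m-2$, now gives $Q_{0s}\ge0$. ∎

## C Proof of Lemma 6

Throughout, $y\le m-2$. Put
$$\mathcal N=\{(n,y):n\ge y,\ \bar R(n+2,y)=0\},\qquad \alpha(n,y)=a(n+1,y),\qquad \kappa=\frac{\mu}{c\nu}.$$
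The set $\mathcal N$ contains all states with $x\le c-2$, by Lemma 2(d). It is finite, by Lemma 2(f) and (8). It is closed under decreasing $x$ within a row, by Lemma 4(c).

Since
$$Q_{00}-2Q_{0s}+Q_{ss}=d(n+2,y+1)-d(n+2,y),$$
we must show that this quantity is positive on $\mathcal N\cap\{x\ge c-1\}$.

### C.1 Separating a Square

On $\mathcal N$, Lemma 4(c) and (3) give
$$(\mathcal L-2\gamma_0)Q_{00}=-\nu\mathbf 1\{x=c-1\}\alpha,\qquad(\mathcal L-\gamma_0-\mu)Q_{0s}=0,\qquad(\mathcal L-2\mu)Q_{ss}\le0 .$$

Off $\mathcal N$ we have $d(n+2,y)=0$, and hence $b(n+1,y)=\alpha(n,y)$. Put $\delta(n,y)=d(n+1,y)$. The definitions and (7) give
$$Q_{00}=Q_{0s}+\delta,\qquad Q_{ss}\ge Q_{0s}-\delta,\qquad 0\le\delta\le\kappa\alpha\qquad\text{off }\mathcal N. \tag{10}$$

Define $\phi$ and $\psi$ to equal $\delta$ off $\mathcal N$, and to satisfy
$$(\mathcal L-2\mu)\phi=0,\qquad(\mathcal L-2\gamma_0)\psi=-\nu\mathbf 1\{x=c-1\}\alpha\qquad\text{on }\mathcal N .$$
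By Lemma 1, these finite linear systems have unique solutions, and $\phi\ge0$.

Let $Z$ be the Markov chain with generator $\mathcal L+r$. Let $\tau$ be its exit time from $\mathcal N$, and put $\Gamma=\int_0^\tau\gamma_0(Z_t)\,dt$. Dynkin's formula gives
$$\begin{aligned}Q_{00}-\psi&=\mathbb E\big[e^{-r\tau-2\Gamma}Q_{0s}(Z_\tau)\big],\\ Q_{0s}&=\mathbb E\big[e^{-r\tau-\Gamma-\mu\tau}Q_{0s}(Z_\tau)\big],\\ Q_{ss}+\phi&\ge\mathbb E\big[e^{-r\tau-2\mu\tau}Q_{0s}(Z_\tau)\big].\end{aligned}$$
Combining these and using Lemma 5, we get
$$Q_{00}-2Q_{0s}+Q_{ss}\ \ge\ \psi-\phi+\mathbb E\Big[e^{-r\tau}\big(e^{-\Gamma}-e^{-\mu\tau}\big)^2Q_{0s}(Z_\tau)\Big]\ \ge\ \psi-\phi .$$
It remains to prove that $\chi=\psi-\phi$ is positive on $\mathcal N\cap\{x\ge c-1\}$.

### C.2 Removing the Region $x<c-1$

From now on, write states as $(x,y)$. On $\{x\ge c-1\}$, let $\mathcal L'$ be $\mathcal L$ with the jump from $x=c-1$ to $x=c-2$ deleted.

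Under $Z$, the coordinates $x$ and $y$ evolve independently, and $y$ never increases. Let $T$ be the passage time of $x$ from $c-2$ to $c-1$, and let $y_T$ be the value of $y$ at that time. When $c=1$, all terms involving $c-2$ or $T$ are omitted. We have
$$\phi(c-2,y)=\mathbb E\big[e^{-(r+2\mu)T}\phi(c-1,y_T)\big],\qquad\psi(c-2,y)=\mathbb E\big[e^{-(r+2\nu)T}\psi(c-1,y_T)\big]. \tag{11}$$

Define
$$g(t)=t+(c-1)\nu\big(1-\mathbb E\,e^{-(r+t)T}\big),\qquad g_1=g(2\mu),\qquad g_2=g(2\nu),\qquad C=\max\{1,c\nu/g_1\}.$$
The function $g$ is increasing and concave, with $g(0)\ge0$. With $\rho=\mu/\nu$, this gives $\rho g_2\le g_1\le g_2\le(c+1)\nu$. Hence
$$(g_2-g_1)\kappa\le\rho(1-\rho)\frac{c+1}{c}\,\nu\le\frac\nu2,\qquad (g_2-g_1)\kappa\,\frac{c\nu}{g_1}=\mu\Big(\frac{g_2}{g_1}-1\Big)\le\nu-\mu .$$
Together these show that
$$(g_2-g_1)\,C\kappa<\nu . \tag{12}$$

### C.3 Bounding $\phi$

We claim that
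$$\phi(c-1,y')\le C\kappa\,\alpha(c-1,y)\qquad\text{for } y'\le y. \tag{13}$$
By Lemma 5, $\alpha(c-1,\cdot)$ is nondecreasing, so it suffices to treat $y'=y$.

On $\mathcal N$, Lemma 4(c) and (2) give
$$\mathcal L'\alpha=-1\quad(x\ge c),\qquad \mathcal L'\alpha=c\nu(\alpha-a)-1<c\nu\alpha\quad(x=c-1).$$

Consider $w=\phi-\kappa\alpha$ on the states with $x\ge c-1$ in rows $0,\dots,y$. If $w\le0$ there, then (13) holds. Otherwise, by (10), $w$ attains a positive maximum at a point $(x_0,y_0)\in\mathcal N$, where $\mathcal L'w<0$. On $\mathcal N\cap\{x\ge c\}$ we have $\mathcal L'w=2\mu\phi+\kappa>0$. Hence $x_0=c-1$.

Among the rows $0,\dots,y_0$, both $w(c-1,\cdot)$ and $\alpha(c-1,\cdot)$ are largest at $y_0$, and so is $\phi(c-1,\cdot)$. By (11), at $(c-1,y_0)$ we obtain
$$g_1\phi\le\mathcal L'\phi<\kappa\,\mathcal L'\alpha<\kappa c\nu\,\alpha .$$
Thus
$$\max w\le(C-1)\kappa\,\alpha(c-1,y_0)\le(C-1)\kappa\,\alpha(c-1,y),$$
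which proves (13).

### C.4 Positivity of $\chi$

We have $\chi=0$ off $\mathcal N$, and $\mathcal L'\chi=-2\mu\phi\le0$ on $\mathcal N\cap\{x\ge c\}$. At a point $(c-1,y)\in\mathcal N$,
$$\mathcal L'\chi=(c+1)\nu\chi-(c-1)\nu\,\chi(c-2,y)+2(\nu-\mu)\phi-\nu\alpha .$$
Substituting (11) and using (13) gives
$$\mathcal L'\chi\le(c+1)\nu\chi-(c-1)\nu\,\mathbb E\big[e^{-(r+2\nu)T}\chi(c-1,y_T)\big]+\big[(g_2-g_1)C\kappa-\nu\big]\alpha . \tag{14}$$

Suppose that $\chi\le0$ somewhere on $\mathcal N\cap\{x\ge c-1\}$. Then the minimum of $\chi$ over $\{x\ge c-1\}$ is nonpositive and is attained in $\mathcal N$. Choose a minimizer in $\mathcal N$ with the smallest $x$. At this point $\mathcal L'\chi\ge0$.

If $x\ge c$, the neighbor $(x-1,y)$ lies in $\mathcal N$ and has a strictly larger value. Then $\mathcal L'\chi>0$, a contradiction. If $x=c-1$, then (12) and (14) give $\mathcal L'\chi<2\nu\chi\le0$, again a contradiction. ∎

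## D Proof of Lemma 7

Let $m=2$, and let $n_y=\min\{n:y^*(n)>y\}$ for $y=0,1$. By Proposition 1, the conclusions of Lemmas 4 and 5 hold.

**Step 1.** We use Lemma 1 to show that
$$u(n,S)=\Delta_0\Delta_2V(n,S)\ge0\qquad\text{for }S\subseteq\{1\}.$$
If $n\ge n_1$, then $u(n,S)=f''(n+1)\ge0$. For $n<n_1$ there are four cases.

*Case 1: $S=\{1\}$.* Here $R(n,\{1\})=R(n+2,[2])=0$, so $\Delta_0\Delta_2R\le0$. By (3), condition (i) of Lemma 1 holds.

*Case 2: $S=\emptyset$ and $n<n_0$.* Here $R(n,\emptyset)=0$. So (2) and Lemma 2(b) give
$$\lambda\,u(n,\emptyset)-\nu\min(n,c)\,u(n-1,\emptyset)\ge(r+\mu_2)\,b_2(n,\emptyset)-1\ge0 .$$
Induction from $n=0$ gives $u(n,\emptyset)\ge0$.

*Case 3: $S=\emptyset$, $n\ge n_0$ and $d_1(n+2,\{2\})=0$.* Since also $d_1(n,\emptyset)=0$, we have $u(n,\emptyset)\ge u(n,\{1\})$. This is condition (ii).

*Case 4: $S=\emptyset$, $n\ge n_0$ and $d_1(n+2,\{2\})>0$.* Then $R(n+2,\{2\})=0$ and $n+2<n_1$. Hence $R(n,\{1\})=R(n+1,\{1\})=0$. By (4) and the convexity of $f$,
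$$R(n,\emptyset)\le\mu_1f'(n)\le\mu_1f'(n+1)=R(n+1,\emptyset).$$
Thus $\Delta_0\Delta_2R(n,\emptyset)\le0$, and condition (i) holds by (3).

**Step 2.** Put $v(n)=\Delta_1\Delta_2V(n,\emptyset)$. If $n\ge n_0$, then $V(n,\emptyset)=V(n,\{1\})$. Together with $V(n+1,\{2\})\le V(n+1,[2])$, this gives $v(n)\ge u(n,\{1\})\ge0$.

If $n<n_0$, then $R(n,\emptyset)=R(n+2,[2])=0$. So (3) gives $(\mathcal L-\mu_1-\mu_2)v\le0$. Lemma 1 now gives $v\ge0$. ∎
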